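\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\newcommand{\bd}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\kvd}{\ensuremath{k\textnormal{-}\textsf{VD}}}

\title{Higher-Order Voronoi Diagrams in a Simple Polygon\\ in Nearly Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geodesic order-$k$ Voronoi diagram of $m$ point sites in a simple $n$-gon has worst-case complexity $\Theta(K(n+m))$, where $K=\min\{k,m-k\}$. We give a randomized algorithm that constructs it in $O(K(n+m)+m\polylog(n+m))$ expected time. The best previous bound was $O(Kn+k^2m\log m\log^2 n)$. The new bound is optimal for every $k$ if $m\le n/\polylog n$, and for all $n$ and $m$ if $K\ge\polylog(n+m)$. A second, deterministic algorithm takes optimal $O(n+m\log m)$ time whenever $K$ is a constant.
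\end{abstract}

\section{Introduction}
Let $S$ be a set of $m$ point sites in a simple polygon $P$ with $n$ vertices. Distances in $P$ are \emph{geodesic}, that is, measured along shortest paths that stay in $P$. For $1\le k\le m-1$, the \emph{geodesic order-$k$ Voronoi diagram}, denoted by $\kvd$, groups the points of $P$ by their sets of $k$ nearest sites. The cases $k=1$ and $k=m-1$ are the \emph{nearest-point} and \emph{farthest-point} diagrams. We write $K=\min\{k,m-k\}$.

Two neighboring cells of $\kvd$ meet along a chain of straight and hyperbolic arcs. We call such a chain a \emph{Voronoi edge}, and we call the joints between its arcs \emph{breakpoints}. There are $O(k(m-k))$ Voronoi edges~\cite{LL}. With the breakpoints included, the worst-case complexity is $\Theta(k(m-k)+Kn)=\Theta(K(n+m))$~\cite{OA}. Since $\Omega(m\log m)$ time is needed even in the plane, the best running time one can hope for is $O(K(n+m)+m\log m)$.

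For $K=1$ this bound is known. Oh and Ahn~\cite{OA} reached it for $m\le n/\polylog n$. For the nearest-point diagram, Liu~\cite{Liu} widened this range and Oh~\cite{Oh} removed the restriction. For the farthest-point diagram, Barba~\cite{Barba} gave an optimal randomized algorithm and Wang~\cite{Wang} a deterministic one.

For other orders, Liu and Lee~\cite{LL} gave an $O(k^2(n+m)\log(n+m))$-time algorithm, and Oh and Ahn~\cite{OA} gave an $O(Kn+k^2m\log m\log^2n)$-time algorithm. To our knowledge the latter has not been improved, and it is still the one used in applications~\cite{BET}. For $k=m/2$ and $n=m$, both bounds are at least cubic, while the output is quadratic. For abstract Voronoi diagrams, Bohler et al.~\cite{BKL} use $O(k(m-k)\log^2m+m\log^3m)$ expected steps. In a polygon, each such step would still require a geodesic computation.

In the Euclidean plane, Agarwal et al.~\cite{ABMS} gave a randomized incremental algorithm that is optimal up to logarithmic factors. After improvements by Chan~\cite{Chan00} and Ramos~\cite{Ramos}, the optimal expected time $O(Km+m\log m)$ was obtained by Chan, Cheng and Zheng~\cite{CCZ} using precomputed decision trees.

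\paragraph{Our results.} We construct $\kvd$ explicitly, breakpoints included. We present
\begin{itemize}
\item a Las Vegas algorithm with expected time $O(K(n+m)+m\log^c(n+m))$, where $c$ is an absolute constant (Theorem~\ref{thm:main}), and
\item a deterministic algorithm with running time $2^{O(K)}(n+m\log m)$ (Theorem~\ref{thm:const}).
\end{itemize}
The first algorithm is worst-case optimal for all $k$ when $m\le n/\log^cn$, and for all $n$ and $m$ when $K\ge\log^c(n+m)$. In the example above it takes $O(m^2)$ time. It uses no decision trees. The second algorithm is optimal for every constant $K$.

We do not reach $O(K(n+m)+m\log m)$ in one remaining range, where $K$ is unbounded but less than $\log^c(n+m)$ and also $m>n/\log^cn$. There our bounds are within a factor of $\min\{2^{O(K)},O(\log^c(n+m))\}$ of the target. The constant $c$ from our proof is large, and we have not optimized it.

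\subsection{Outline}
We view $\kvd$ as a level in the arrangement of the distance functions. We repeatedly double a random sample of the sites and keep the cells of its arrangement that meet this level. This scheme comes from Agarwal et al.~\cite{ABMS}, and we use the sampling technique of Clarkson and Shor~\cite{CS} throughout. Unlike Agarwal et al., we do not triangulate the cells, and we decide exactly whether a cell meets the level.

With sampling rate $1/h$, a typical cell spans about $h$ levels and a round computes about $Km/h$ points. These costs form a geometric series, but two obstacles remain. First, a cell with many facets may span many more levels. In Section~\ref{sec:arr} we show by a planarity argument that such cells have small total size. Second, computing a point equidistant from three sites takes $O(\log^2n)$ time, which is too slow in the last rounds. In Section~\ref{sec:local} we show how to compute it in time polylogarithmic in the complexity of the distance functions \emph{within the current cell}. Section~\ref{sec:main} contains the algorithm and its analysis. Section~\ref{sec:const} treats constant $K$.

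\section{Preliminaries}
We write $\pi(x,y)$ for the shortest path between $x$ and $y$ in $P$, and $f_s(x)$ for the length of $\pi(s,x)$. The \emph{anchor} of $x$ with respect to $s$ is the vertex of $\pi(s,x)$ just before $x$. The unit direction $e_s(x)$ of the last edge of $\pi(s,x)$ is the gradient of $f_s$ at $x$.

The \emph{junction} of $\pi(s,p)$ and $\pi(s,q)$ is their last common vertex, and their parts after the junction form the \emph{funnel} of $s$ over $p$ and $q$. For a vertex $w$ of $P$, extend the last edge of $\pi(s,w)$ beyond $w$ until it hits $\bd P$. If this extension is not a single point, we call it a \emph{spoke} of $s$. Crossing it switches the anchor between $w$ and the parent of $w$ in the shortest path tree of $s$. The \emph{bisector} $b(s,t)$ is the set where $f_s=f_t$.

As in earlier work, we use the real RAM and assume general position. The sites lie in the interior of $P$, and no three among the sites and the vertices of $P$ are collinear. No vertex of $P$ is equidistant from two sites, no point of $\bd P$ from three, and no point of $P$ from four. We use the following known results.
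\begin{itemize}
\item[(G1)] $b(s,t)$ is a smooth simple curve that meets $\bd P$ exactly in its two endpoints. Its breakpoints are its crossings with the spokes of $s$ and $t$~\cite{Aronov}.
\item[(G2)] At most one point is equidistant from three sites~\cite{AFW}. The nearest-point and farthest-point diagrams of $r$ sites have $O(r)$ Voronoi edges and $O(n+r)$ breakpoints~\cite{Aronov,AFW}.
\item[(G3)] After $O(n)$ preprocessing, distances, anchors and junctions can be computed in $O(\log n)$ time. So can a representation of a shortest path that supports binary search and can be listed in linear time~\cite{GH,Hersh}; see also~\cite{Wang}.
\item[(G4)] After $O(n)$ preprocessing, the point equidistant from three sites, and the endpoints of a bisector, can be computed in $O(\log^2n)$ time. Given the funnels of $s$ and $t$ over the ends of a piece of $b(s,t)$, the piece can be traced in time linear in its complexity~\cite{OA}.
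\end{itemize}
Throughout, we put
\[
N=K(n+m),\qquad W=mK^{4/5},\qquad \lambda=\log_2(n+m),
\]
and $\tilde O(\cdot)$ hides a factor $\lambda^{O(1)}$.

\begin{lemma}\label{lem:basic}
Along a geodesic starting at $t$, the function $f_t-f_s$ is nondecreasing and vanishes at most once. Two or three distance functions meet transversally wherever they are equal. Two points of $b(s,t)$, given with their anchors and distances, can be compared along $b(s,t)$ in $O(1)$ time.
\end{lemma}
\begin{proof}
Monotonicity is the triangle inequality. For $x\in b(s,t)$ we have $e_s(x)\ne e_t(x)$, since otherwise the nearer of the two anchors would be equidistant from $s$ and $t$. So the zero is unique. Transversality follows because three distinct unit vectors are affinely independent.

Orient $b(s,t)$ by rotating $e_s-e_t$ counterclockwise through a right angle. The derivative of $f_s$ along $b(s,t)$ then has the sign of $\det(e_s,e_t)$. It vanishes only if $e_s=-e_t$, that is, at the midpoint of $\pi(s,t)$, where $f_s$ is smallest on $b(s,t)$. Hence this sign and the value of $f_s$ determine the order.
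\end{proof}

\section{The Arrangement of the Distance Functions}\label{sec:arr}
\subsection{Cells and Patches}
For a site $t$ and a set $R\subseteq S$, let $\A_t(R)$ be the subdivision of $P$ by the bisectors $b(t,s)$ with $s\in R\setminus\{t\}$. These curves behave like chords of a disk, as any two cross at most once. By induction on $|R|$, each face is a topological disk, it is determined by the set of sites of $R$ that are closer than $t$ in it, and any further bisector $b(t,u)$ meets it in at most one arc.

The \emph{surface} of a site $s$ is the graph of $f_s$ in $P\times\mathbb R$, and the \emph{wall} is $\bd P\times\mathbb R$. The surfaces of $R$ form an arrangement $\A(R)$. Its \emph{cell} with \emph{label} $H\subseteq R$ is the set of points strictly above the surfaces of $H$ and strictly below those of $R\setminus H$, provided that this set is nonempty. We call the cells of $\A(S)$ \emph{atoms} and identify them with their labels.

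A \emph{vertex} is a point on three surfaces of $S$. A \emph{wall vertex} is a point of the wall on two surfaces of $S$. The \emph{level} of a point is the number of surfaces of $S$ strictly below it. The atoms of level $k$ project to the cells of $\kvd$. A cell of $\A(R)$ is \emph{live} if it contains an atom of level $k$.

Let $C$ be the cell of $\A(R)$ with label $H$, and let $t$ be any site. If $\A_t(R)$ has a face in which the sites of $R$ closer than $t$ are exactly those of $H\setminus\{t\}$, we call its closure the \emph{patch} $\phi_t(C)$. For $t\in R$ it is the projection of a \emph{facet} of $C$. For $t\notin R$ it is the projection of the part of the surface of $t$ that cuts through $C$. We use three measures of $C$:
\begin{itemize}
\item $\size(C)$, the number of sites that have a patch in $C$;
\item $\diam(C)$, the maximum of $|A\triangle A'|$ over atoms $A,A'$ in $C$; and
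\item $\vol(C)$, the number of vertices in the closure of $C$.
\end{itemize}
A vertex lies in the closures of at most eight cells of $\A(R)$.

\begin{lemma}\label{lem:cell}
Every cell $C$ of $\A(R)$ is connected and contains $O(1+\size(C)^3)$ atoms. If $\diam(C)\le j$ and $j\ge1$, then $\vol(C)=O(j^2\size(C))$.
\end{lemma}
\begin{proof}
Insert the surfaces one at a time. A new surface meets a cell in a single connected patch, so it splits the cell into at most two connected parts. The $r$th surface has $O(r^2)$ patches, so $r$ surfaces form $O(r^3)$ cells. The atoms in $C$ are distinguished by the sites with a patch in $C$, which gives the first statement.

Next, a cell of $\A(T)$ with label $H$ has $O(|T|)$ vertices of $\A(T)$ in its closure. Indeed, two sites $s,t$ of such a vertex are both in $H$ or both in $T\setminus H$. They are then neighbors in the farthest-point diagram of $H$ or in the nearest-point diagram of $T\setminus H$. The closure of the cell meets the intersection of their surfaces in one arc, and this arc contributes only its two endpoints. Now apply (G2).

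Fix an atom $A$ in $C$. Form $T$ by choosing each site with a patch in $C$ independently with probability $1/(2j)$. A vertex $v$ in the closure of $C$ is incident to some atom $A'$ in $C$. With probability $\Omega(j^{-3})$, the three sites of $v$ are in $T$ and no other site of $A\triangle A'$ is. Then $v$ is a vertex of the cell of $\A(T)$ containing $A$. That cell has $O(\size(C)/j)$ vertices in expectation, and the bound follows.
\end{proof}

\subsection{The Complexity of a Band of Levels}
The \emph{$j$-band} is the set of points with level in $[k-j,k+j]$. It contains the closure of every live cell of diameter at most $j-3$. We say that a spoke of $t$ \emph{meets} the band if it does so when lifted to the surface of $t$.

\begin{lemma}\label{lem:band}
For $j\ge1$, the $j$-band contains $O(jm(K+j))$ vertices and $O(jW)$ wall vertices, and it is met by $O((K+j)n+m)$ spokes.
\end{lemma}
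\begin{proof}
A vertex of level $\ell$ is an endpoint of Voronoi edges of order $\ell+1$. So there are $O((\ell+1)(m-\ell))$ such vertices~\cite{LL}, which gives the first bound.

Cut the wall open along a vertical line. By (G1), the surfaces leave on it $m$ function graphs that pairwise cross twice. The $\ell$th level of such a family, counted from below or from above, has $O(m\ell^{7/9}\log^{2/3}\ell)=O(m\ell^{4/5})$ vertices for $\ell\ge2$~\cite{Chan03}. This proves the second bound for $j\le K$. For $j>K$, the band lies within the $O(j)$ lowest or highest levels. These have $O(jm)$ vertices in total~\cite{CS}, because the envelopes have linear complexity.

For the spokes, put $K'=K+j$. By Lemma~\ref{lem:basic}, the level does not decrease along a spoke of $t$ starting at $w$. If $k\le m/2$ and the spoke meets the band, then $t$ is one of the $K'+1$ sites nearest to $w$. This gives $O(K'n)$ spokes.

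If $k>m/2$, the spoke has a point at which at most $K'$ sites are farther than $t$. There are $O(K'n)$ spokes for which fewer than $2K'$ sites are farther than $t$ at $w$. Each remaining spoke crosses at least $K'$ bisectors $b(t,s)$ at points where fewer than $2K'$ sites are farther. Sample the sites with probability $1/(2K')$. Each such crossing is a breakpoint of the farthest-point diagram of the sample with probability $\Omega(K'^{-2})$. By (G2) there are $O(K'^2(n+m/K'))$ such crossings, and hence $O(K'n+m)$ remaining spokes.
\end{proof}

A spoke of $t$ crosses at most one Voronoi edge of $\kvd$ that lies on a bisector of $t$. So the lemma also shows that $\kvd$ has $O(N)$ breakpoints.

\subsection{The Total Size of the Large Cells}
The next lemma holds for every set $R$, random or not. Its proof uses the curve on which a given site enters the set of nearest sites. In the plane, these curves are also central to the verification algorithm of~\cite{CCZ}.

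\begin{lemma}\label{lem:large}
Let $R\subseteq S$, let $j$ be an integer with $1\le j\le K-2$, and let $\sigma\ge1024j$. The live cells of $\A(R)$ with diameter at most $j$ and size at least $\sigma$ have total size $O(j(Km/\sigma+W))$ and total volume $O(j^3(Km/\sigma+W))$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cell}, it suffices to bound the total size $B$. Suppose that there are $q$ such cells, so $q\le B/\sigma$. In each of them, $C$, fix an atom $A_C$ of level $k$. Put $\ell=k-j-1\ge1$.

Consider the $B$ pairs $(C,u)$ in which $u$ has a patch in $C$. For each pair, choose a point $x$ in the interior of $\phi_u(C)$ that lies on no bisector. Let $D$ be the set of sites closer than $u$ at $x$. One of the atoms $D$ and $D\cup\{u\}$ lies in $C$. Hence $\ell\le|D|\le k+j$, and $D$ differs from $A_C$ in at most $j$ sites other than $u$.

Let $y$ be the last point of $\pi(u,x)$ at which fewer than $\ell$ sites are strictly closer than $u$. At least $\ell-2$ sites are strictly closer there. So at most $2j+3$ bisectors $b(u,s)$ meet $\pi(y,x)$.

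Let $g=\sigma/512\ge2j$, and form $T$ by choosing each site of $S$ independently with probability $1/g$. The pair $(C,u)$ \emph{survives} if $u\in T$ and $T$ contains none of the at most $3j+3$ other sites named in the last two paragraphs. This has probability at least $1/(64g)$.

Let $C^*\subseteq C$ be the cell of $\A(R\cup T)$ that contains $A_C$, and let $X_C$ be its projection. The set $X_C$ is connected and open in $P$. If $(C,u)$ survives, then $C^*$ contains $D$ when $u\notin A_C$, and it contains $D\cup\{u\}$ when $u\in A_C$. In both cases $x\in X_C$.

\emph{Groups.} Group the cells according to the set $A_C\cap T$ and the residue of $|A_C\cap R|$ modulo $2j+1$. The groups have the following property.
\begin{quote}
$(*)$ If cells $C$ and $C'$ of one group contain atoms $A$ and $A'$ whose labels are nested, then $C=C'$.
\end{quote}
Indeed, $|A|$ and $|A'|$ differ by at most $2j$. So $A\cap R$ and $A'\cap R$ are nested, and their cardinalities are congruent and differ by at most $2j$. Hence they are equal. Atoms over a common point of $P$ have nested labels, so the sets $X_C$ of a group are pairwise disjoint.

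\emph{Planarity.} Fix a group, with $A_C\cap T=H$. View its surviving pairs as the edges of a bipartite graph on cells and sites, and represent each cell $C$ by a point of $X_C$.

First take the pairs with $u\notin H$. Draw $(C,u)$ along $\pi(u,x)$ and then inside $X_C$. By Lemma~\ref{lem:basic}, $u$ is the unique nearest site of $T\setminus H$ at every point of $\pi(u,x)$. So the paths of different sites are disjoint. Suppose that a point $z$ of $\pi(u,x)$ lies in $X_{C'}$ for a cell $C'$ of the group. Take an atom $A'$ of $C'^*$ over $z$. It does not contain $u$, so all its sites are closer than $u$ at $z$, and therefore also at $x$. Thus $A'\subseteq D$, and $C'=C$ by $(*)$. Consequently, edges without a common endpoint are disjoint, and the graph is planar by the Hanani--Tutte theorem~\cite{Tutte}.

Now take the pairs with $u\in H$. Replace $\pi(u,x)$ by the extension of its last edge from $x$ to $\bd P$. On this segment, $u$ is the unique farthest site of $H$. If the segment meets $X_{C'}$, an atom of $C'^*$ over that point contains $u$ and hence contains $D\cup\{u\}$. Again $C'=C$. Glue a mirror copy of $P$ to $P$ along $\bd P$ to form a sphere. The farthest-point cell of $u$ among $H$ is a face of $\A_u(H)$, so it is connected. Place $u$ in the mirror copy of that cell, and complete the edges of $u$ there. This graph is planar as well.

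A planar bipartite graph has at most twice as many edges as vertices. So at most $4q+2Z$ pairs survive, where $Z$ counts the combinations of a group and a site $u$ that occur in a surviving pair.

\emph{Counting the combinations.} Each combination determines the face of $\A_u(T)$ that contains $x$. A given site and face arise from at most $2(2j+1)$ groups. By survival, the face also contains $y$. The point $y$ lies on $\Gamma_u$, the union of the Voronoi edges of order $\ell$ on the bisectors of $u$.

The set $\Gamma_u$ separates the points that have $u$ among their $\ell$ nearest sites from the other points. It consists of arcs with both ends on $\bd P$ and at most one closed curve, since each geodesic from $u$ crosses it at most once. It turns at every vertex of $\A_u(S)$ that it visits. So a bisector $b(u,s)$ meets $\Gamma_u$ only in Voronoi edges that lie on $b(u,s)$.

Let $w_u$ be the number of endpoints of $\Gamma_u$, and let $r_u$ be the number of its edges on bisectors $b(u,s)$ with $s\in T$. Deleting these edges leaves at most $1+w_u+r_u$ pieces, each inside one face of $\A_u(T)$. The diagram of order $\ell$ has $O(W)$ endpoints on $\bd P$ and $O(Km)$ Voronoi edges. Summing over $u\in T$ gives $\mathbb E[Z]=O(j(W/g+Km/g^2))$. Therefore
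\[
B\le 256\,qg+O\bigl(j(W+Km/g)\bigr)\le B/2+O\bigl(j(W+Km/\sigma)\bigr).\qedhere
\]
\end{proof}

\section{Computing the Point Equidistant from Three Sites inside a Cell}\label{sec:local}
A cell is \emph{interior} if its closure misses the wall and its label has at least two sites. Let $\phi=\phi_t(C)$ be a patch of an interior cell with label $H$. Then $\phi$ misses $\bd P$, and it does not contain $t$. By Lemma~\ref{lem:basic}, a geodesic from $t$ meets $\phi$ in a connected set. This set contains no vertex of $P$, so it is a segment, which we call a \emph{fiber}.

The fibers are disjoint and transversal to the sides of $\phi$. They begin on the sides $b(t,s)$ with $s\in H$ and end on the other sides. They therefore sweep the disk $\phi$ in a linear order, between the two corners where sides of the two kinds meet. We call these corners the \emph{tips} of $\phi$.

During the sweep, the anchor changes exactly at the spokes of $t$ that meet $\phi$, and each such spoke contains one fiber. So the anchors form a simple path in the shortest path tree of $t$, namely the funnel over the two tips. We call this sequence the \emph{array} of $\phi$. Two fibers are compared in $O(1)$ time by the positions of their anchors in the array and then by their directions. A piece of a bisector $b(t,s)$ in $\phi$ crosses an interval of fibers, once each, and the funnel of $t$ over its ends is a subarray.

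Let $\nu(C)$ be the total number, over all sites $t$, of spokes of $t$ that meet $\phi_t(C)$. The arrays of different cells overlap, so we do not store them separately.

\begin{lemma}\label{lem:arrays}
Suppose that we are given the tips of $\mu$ patches of interior cells, and that $\nu_0$ distinct spokes meet the given patches of their own sites. In $O(n+\mu\lambda+\nu_0)$ time we can build a structure that returns any entry of any of the arrays, together with its distance from the site, in $O(1)$ time.
\end{lemma}
\begin{proof}
Process one site $t$ at a time, using a table indexed by the vertices of $P$. Each array consists of two upward paths in the shortest path tree of $t$, both ending at a junction. Sort these paths by increasing distance from $t$ to their top ends, and add them to a forest in this order.

If a vertex of the current path is already present, then so is the whole part of the path above it, because the earlier path through that vertex reaches at least as high. By (G3), we find the new part by binary search and add it in $O(\lambda)$ time plus its length. The forests have $O(\mu+\nu_0)$ nodes in total. We preprocess them in linear time for constant-time level ancestor queries~\cite{BF}. An array entry is a level ancestor of the anchor of a tip.
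\end{proof}

The same table lets us convert the anchor of any given point of a patch into its position in the array in $O(1)$ time. From now on, points in interior cells carry these positions.

Let $C$ be an interior cell with arrays, or a cell of a finer arrangement contained in such a cell. In the latter case its arrays are subarrays of those of the larger cell. An \emph{arc of $C$} is a piece $\beta$ of a bisector $b(t,s)$ that lies in $\phi_t(C)$ and $\phi_s(C)$, given by its endpoints. Put $L=\log(2+\nu(C))$. The following two lemmas use nested binary search, as in~\cite{OA}. Comparing distances where two extensions cross is an idea from~\cite{KS,Wang}. Here we must ensure that only the arrays are consulted.

\begin{lemma}\label{lem:shoot}
Given an arc $\beta\subseteq b(t,s)$ of $C$ and a fiber of $t$ that meets $\beta$, we can find their common point and its anchors in $O(L^2)$ time.
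\end{lemma}
\begin{proof}
The funnel of $t$ over the ends of $\beta$ bounds, together with $\beta$, a region $\Phi_t$ on the side of $b(t,s)$ containing $t$. Define $\Phi_s$ likewise. Then $Q=\Phi_t\cup\Phi_s$ is a simple polygon contained in $P$. All its vertices are reflex, except possibly the two junctions and the two ends of $\beta$. Its four chains are subarrays, and they turn by less than $2\pi$ in total. So each chain splits into $O(1)$ monotone convex pieces, and binary search finds the first intersection of a ray with a chain in $O(L)$ time.

The given fiber extends to a chord $\xi$ of $Q$. This chord starts at the anchor on the funnel of $t$, crosses $\beta$ once, and ends on the funnel of $s$. Symmetrically, a spoke of $s$ that crosses $\beta$ gives a chord $\xi'$. We compute both chords by ray shooting. We know $f_t$ exactly on $\xi$ and $f_s$ exactly on $\xi'$.

We can now decide in which order the chords cross $\beta$. If they are disjoint, it is the order of their ends on either funnel. Otherwise they meet in a point $y$. If $f_t(y)<f_s(y)$, they are disjoint in $\Phi_s$, and we use the order of their ends on the funnel of $s$. If $f_t(y)>f_s(y)$, we use the funnel of $t$. In case of equality, $y$ is the desired point.

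A binary search over the spokes of $s$ that cross $\beta$ thus finds the anchor of $s$ at $\xi\cap\beta$. With both anchors known, we compute the point in $O(1)$ time.
\end{proof}

\begin{lemma}\label{lem:cross}
Given two arcs $\beta_1\subseteq b(t,s)$ and $\beta_2\subseteq b(t,u)$ of $C$ that are known to cross, we can find the crossing $v$ and its three anchors in $O(L^3)$ time.
\end{lemma}
\begin{proof}
Given $y\in\beta_1$ with its anchors, we can tell on which side of $y$ the point $v$ lies, as follows. If the fiber of $t$ through $y$ is outside the interval of fibers crossed by $\beta_2$, then $v$ lies towards that interval. Otherwise, Lemma~\ref{lem:shoot} gives the point of $\beta_2$ on this fiber. The two arcs change their order along the fibers only at $v$. So it suffices to compare their order on this fiber with their order on the first fiber that meets both.

Perform a binary search over the spokes of $t$ that cross $\beta_1$, and another over those of $s$. Each probe finds the point of $\beta_1$ on the spoke by Lemma~\ref{lem:shoot} and applies the test above. This isolates a single straight or hyperbolic piece of $\beta_1$ that contains $v$. Do the same for $\beta_2$, and intersect the two pieces.
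\end{proof}

\section{The Geodesic Order-$k$ Voronoi Diagram}\label{sec:main}
\subsection{An Algorithm}
Let $h_i=2^i$ and $I=\lceil\log_2m\rceil$. Give each site an independent uniform priority in $[0,1]$. For $0\le i\le I$, let $R_i$ be the set of sites with priority at most $1/h_i$, and let $R_{I+1}=\emptyset$. We call the cells of $\A(R_i)$ the cells of \emph{stage} $i$. The \emph{children} of such a cell are the cells of stage $i-1$ inside it. Every live cell of stage at most $I$ has a live parent. We compute the live cells of stages $I+1,I,\dots,0$ in turn, and $R_0=S$.

\paragraph{Storing a cell.} We store a cell of $\A(R)$ by its facets, its faces on the wall, and its edges. An edge lies on two surfaces of $R$, or on one surface of $R$ and the wall. A \emph{mark} on an edge is a point where another surface of $S$ crosses it. The marks are kept in sorted order, with their anchors and distances. For each piece of an edge between consecutive marks, we store the numbers of surfaces of $S$ and of $R$ strictly below it. The latter numbers give the cardinality of the label.

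\begin{lemma}\label{lem:live}
We can decide whether a stored cell is live in time linear in its description.
\end{lemma}
\begin{proof}
Let the cell $C$ have label $H\subseteq R$. Since $C$ is connected, the levels of its atoms form an interval. If $H=R$, the largest level is $m$. Otherwise, start at a generic point of an atom in $C$, and move up to a facet, say of $u$. Then move within the facet directly away from $u$ until an edge is reached. By Lemma~\ref{lem:basic}, the level of the adjacent atom in $C$ never decreases. So the largest level is attained by an atom along an edge.

If $|H|\le1$, then $H$ itself is an atom in $C$, and the smallest level is $|H|$. Otherwise, move down to a facet, say of $s$, and then towards $s$. The patch does not contain $s$, so we reach an edge, and the level never increases. Thus both extremes can be read from the edges.
\end{proof}

\paragraph{Refining the wall.} We cut the wall open as in Lemma~\ref{lem:band}. We maintain the vertical decomposition of the wall faces of the live cells into trapezoids. Each trapezoid stores the list of curves that meet it. By (G3) and (G4), intersecting two curves or testing a curve against a trapezoid takes $O(\lambda^2)$ time.

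To pass from $R=R_i$ to $R'=R_{i-1}$, we treat each trapezoid by brute force. We intersect each listed curve of $R'$ with all listed curves. We decompose the trapezoid by the curves of $R'$, and test every listed curve against every piece. We then merge pieces across the old vertical sides to obtain the new trapezoids. Those that do not belong to live cells are dropped at the end of the round. This yields the wall faces of the children and all wall vertices on their edges.

\paragraph{Refining a cell.} Let $C$ be a live cell of $\A(R)$. Let $x(C)$ count the vertices in the closure of $C$ that lie on at least two surfaces of $R'$, together with the wall vertices in that closure that lie on at least one.

\begin{lemma}\label{lem:refine}
Once the wall has been refined, we can compute the live children of $C$ with $O(x(C))$ crossing computations and $O(1+x(C)\log(2+\size(C)))$ further time. Each crossing computation is for two given bisector pieces in a patch of $C$ that are known to cross.
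\end{lemma}
\begin{proof}
Suppose that we know the boundary of a patch $\phi_t(C)$ with $t\in R'$, and all points where bisectors $b(t,u)$ meet it. Each such bisector that enters the patch forms one chord, and we know the two ends of this chord. Two chords cross if and only if their ends interleave. A scan of the boundary lists all interleaving pairs in which at least one chord belongs to a site of $R'$, in time linear in the numbers of chords and reported pairs. We compute these crossings and sort them along the chords of $R'$ by Lemma~\ref{lem:basic}. Every point handled in this way is counted by $x(C)$.

Apply this procedure first to the facets of $C$, whose chord ends are the marks. Now let $t\in R'\setminus R$ have a patch in $C$. The sides of this patch are chords of facets and edges on the wall. We have just found all crossings on these sides. So we can apply the procedure to $\phi_t(C)$ as well.

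We now know all edges of the children with their marks, and the faces of the patches are their facets. The ceiling and the floor of a cell are graphs over its connected projection, and they are joined by edges or wall faces. Hence a graph search through the edges collects the boundary of each child.

We propagate the counts of surfaces from the old edges to the new ones. At each vertex, the change is determined in $O(1)$ time by the directions to the anchors. (If $R=\emptyset$, we initialize the counts at one point of each new wall curve with $m$ distance queries, charged to the wall vertices on that curve.) Finally we apply Lemma~\ref{lem:live}.
\end{proof}

\paragraph{Computing the crossings.} Let $h_*=h_{i_*}$ be the smallest power of two that is at least $\lambda^3$. If $K<h_*^{60}$, we compute all crossings by (G4).

Otherwise we use (G4) until the live cells of stage $i_*$ are known. We then assemble the patches of the live interior cells of this stage from the chords of their facets, and apply Lemma~\ref{lem:arrays} to them. In these cells and their descendants we compute crossings by Lemma~\ref{lem:cross}. In all other cells we continue to use (G4).

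\paragraph{Reporting the diagram.} The live cells of stage $0$ are the atoms of level $k$. Their edges between a floor facet and a ceiling facet are the Voronoi edges of $\kvd$. We match the two copies of each edge by radix sorting on the indices of the sites that define it and its ends. We trace each edge by (G4), taking the funnels from the arrays where they exist and from (G3) elsewhere. Last, we insert the endpoints on $\bd P$ in sorted order. The output is correct for every choice of the priorities.

\subsection{An Analysis}
We may assume that $n+m$ exceeds a suitable constant. With probability at least $1-(n+m)^{-10}$, the following hold at every stage $i$:
\begin{itemize}
\item every cell has diameter $O(h_i\lambda)$, and
\item every trapezoid is met by $O(h_i\lambda)$ curves, of which $O(\lambda)$ belong to $R_{i-1}$ if $i\ge1$.
\end{itemize}
Indeed, two atoms that differ in $d$ sites share a cell with probability at most $e^{-d/h_i}$, and there are $O(m^6)$ pairs of atoms. The same argument applies to the $O(m^4)$ possible trapezoids, and a Chernoff bound gives the last claim. The algorithm always stops within $O((n+m)^6)$ time, so the remaining outcomes contribute $O(1)$ to the expectation. We count only the time spent when both properties hold.

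\begin{lemma}\label{lem:coarse}
All work on the wall takes $\tilde O(W)$ expected time. Apart from this work, refining all live cells of stage $i$ with (G4) takes $O(Km\lambda^3/h_i+m\lambda^4)$ expected time.
\end{lemma}
\begin{proof}
Let $h=h_i$. The closures of the live cells lie in the $j$-band for some $j=O(h\lambda)$. The left side of a trapezoid passes through a wall vertex of $\A(R_i)$ in this band, or it lies on the cut. By Lemma~\ref{lem:band}, the expected number of trapezoids is $O(jW/h^2+\lambda)$. Each costs $\tilde O(h)$ time, including the later handling of the wall vertices found in it. Since $h=O(m)$ and there are $O(\lambda)$ stages, the first claim follows.

A fixed vertex has two sites in $R_{i-1}$ with probability $O(h^{-2})$. So the expected number of vertices counted by $\sum_Cx(C)$ is $O(jm(K+j)/h^2)=O(Km\lambda/h+m\lambda^2)$. Each costs $O(\lambda^2)$ time by Lemma~\ref{lem:refine}.
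\end{proof}

Note that $\tilde O(W)=O(Km)+\tilde O(m)$, because $K^{4/5}\lambda^a\le K+\lambda^{5a}$. If $K<h_*^{60}$, the lemma already bounds the time for all stages by $\tilde O(m)$.

From now on let $K\ge h_*^{60}$, so that
\begin{equation}\label{eq:W}
W\le Km/h_*^{12}.
\end{equation}
By Lemma~\ref{lem:coarse}, we reach stage $i_*$ in $O(Km)+\tilde O(m)$ expected time. The live cells of that stage have diameter $O(h_*\lambda)\le h_*^{3/2}$. Each interior patch has a corner among the vertices computed so far. By Lemma~\ref{lem:band}, only $O(N)$ distinct spokes meet these patches. So the arrays are built in $O(N)+\tilde O(m)$ expected time.

It remains to bound the later stages. Call a live cell of stage $i\le i_*$ \emph{regular} if it is interior, it satisfies
\[
\diam(C)\le h_i^{3/2}\quad\text{and}\quad\size(C)\le h_i^6,
\]
and either $i=i_*$ or its parent is regular. The children of an interior cell are interior. Let $V_i$ be the total volume of the irregular live cells of stage $i$ that have a regular parent. For $i=i_*$, let $V_i$ be the total volume of all irregular live cells.

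\begin{lemma}\label{lem:irregular}
We have $V_{i_*}=O(Km/h_*^{3/2})$, and $\mathbb E[V_i]=O(Km/h_i^{3/2})$ for $i<i_*$.
\end{lemma}
\begin{proof}
Put $h=h_i$ and $j=\lfloor h^{3/2}\rfloor$. If $h<8$, the cells counted by $V_i$ lie in an $O(1)$-band, and the bound follows from Lemma~\ref{lem:band}. Let $h\ge8$. By Lemma~\ref{lem:large} and~\eqref{eq:W}, the live cells with diameter at most $j$ and size more than $h^6$ have total volume $O(Km/h^{3/2})$.

At stage $i_*$, a cell whose label has at most one site contains an atom of level at most one. It cannot be live, since $k>j+1$. So the only other irregular cells are those of size at most $h^6$ that touch the wall. Each of them has a wall vertex of the $(j+3)$-band in its closure, so there are $O(jW)$ of them. By Lemma~\ref{lem:cell} and~\eqref{eq:W}, their total volume is $O(j^3h^6W)=O(Km/h^{3/2})$.

For $i<i_*$, the only other cells to consider are children of regular cells that have diameter more than $j$. Condition on $R_{i+1},\dots,R_I$, and fix a regular cell $C$ of stage $i+1$. By Lemma~\ref{lem:cell}, it contains $O(h^{36})$ pairs of atoms. Each site outside $R_{i+1}$ joins $R_i$ independently with probability at least $1/(2h)$. So $C$ has a child of diameter more than $j$ with probability $O(h^{36}e^{-\sqrt h/2})=O(h^{-3})$. The children of $C$ have total volume at most $8\vol(C)$. By Lemma~\ref{lem:band}, the regular cells of stage $i+1$ have total volume $O(Kmh^{3/2})$. The bound follows.
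\end{proof}

\begin{lemma}\label{lem:fine}
Apart from the work on the wall, refining the live cells of stages $i_*,\dots,1$ takes $O(N)$ expected time.
\end{lemma}
\begin{proof}
In each stage, the descendants of a cell $C$ have total volume at most $8\vol(C)$. A vertex never costs more than $O(\lambda^3)$ time. So the irregular cells of stage $i_*$ and their descendants cost $O(i_*V_{i_*}\lambda^3)=O(Km)$.

We charge all other work to regular cells. A regular cell $C$ of stage $i\ge1$ pays for refining itself, its irregular live children, and all their live descendants. Let $y(C)$ be the sum of $x(\cdot)$ over these cells, and put $h=h_i$. Lemma~\ref{lem:cell} gives $\vol(C)=O(h^9)$, so $y(C)=O(h^{10})$.

The regular cells of stage $i$ lie in a band that is fixed in advance and has $O(Kmh^{3/2})$ vertices. Each of these vertices has two sites in $R_{i-1}$ with probability $O(h^{-2})$. With Lemma~\ref{lem:irregular}, we get
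\[
\mathbb E\Bigl[\sum_C y(C)\Bigr]=O\bigl(Km/\sqrt h\bigr)+O(i)\cdot\mathbb E[V_{i-1}]=O\bigl(Km/\sqrt h\bigr),
\]
where the sum is over the regular cells of stage $i$.

Neither $\size$ nor $\nu$ increases from a cell to its children. By Lemmas~\ref{lem:cross} and~\ref{lem:refine}, the charge to $C$ is $O(y(C)(\log h+\log^3(2+\nu(C))))$. Distinguishing whether $\nu\le h^{26}$ shows that $\log^3(2+\nu)=O(\log^3h+\nu/h^{13})$. Thus the charge is
\[
O\bigl(y(C)\log^3h+\nu(C)/h^3\bigr).
\]
By Lemma~\ref{lem:band}, $O(N)$ spokes meet the band. The level increases whenever a spoke passes from one patch of its site to the next, so each spoke meets patches of $O(h^{3/2})$ regular cells. Hence $\sum_C\nu(C)=O(Nh^{3/2})$.

Stage $i$ is therefore charged $O(N\log^3h_i/\sqrt{h_i})$ in expectation. These terms sum to $O(N)$.
\end{proof}

Finally, consider the reporting step. There are $O(Km)$ Voronoi edges and $O(N)$ breakpoints, and each costs $O(1)$ time. An edge in a cell without arrays costs $O(\log n)$ more. The number of such edges is $\tilde O(m)$ if $K<h_*^{60}$, and $O(V_{i_*}+W)$ otherwise. Inserting the endpoints on $\bd P$ takes $O(n+W\lambda)$ time. Adding up the bounds proves the main result.

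\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. For $m$ point sites in a simple $n$-gon and any $1\le k\le m-1$, the geodesic order-$k$ Voronoi diagram can be constructed in
\[
O\bigl(\min\{k,m-k\}\,(n+m)+m\log^c(n+m)\bigr)
\]
expected time.
\end{theorem}

\section{The Diagrams of Constant Order}\label{sec:const}
For small $K$, we reduce the problem to the nearest-point and farthest-point diagrams. These can be computed deterministically in $O(n+m\log m)$ time~\cite{Oh,Wang}. If $k\le m/2$, we rank the sites at each point of $P$ from nearest to farthest, and the \emph{diagram} of a set of sites means its nearest-point diagram. If $k>m/2$, we rank them from farthest to nearest and use farthest-point diagrams. In both cases, $\kvd$ groups the points by their first $K$ sites.

A partition of $S$ into classes is \emph{$j$-good} if the first $j$ sites belong to distinct classes at every point without ties. Colorings of this kind are known for planar range spaces~\cite{ACCLS}.

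\begin{lemma}\label{lem:color}
A $j$-good partition with at most $7^{j-1}$ classes can be computed in $2^{O(j)}(n+m\log m)$ time.
\end{lemma}
\begin{proof}
The partition with one class is $1$-good. Given a $j$-good partition, compute the diagram of each class. Properly color the planar adjacency graph of its cells with six colors, and give a seventh color to the sites with empty cells. Split the class by color.

Suppose that two of the first $j+1$ sites at a point $x$ belong to the same old class $U$. Then they are the first site $t$ and the second site $s$ of $U$ at $x$. The cell of $t$ in the diagram of $U$ is nonempty. If the cell of $s$ is empty, their colors differ.

Otherwise, consider the cell of $s$ in the diagram of $U\setminus\{t\}$. It is a face of $\A_s(U\setminus\{t\})$, so it is connected. It contains $x$ and the cell of $s$ in the diagram of $U$, and these lie on opposite sides of $b(s,t)$. So $b(s,t)$ crosses it. Hence $s$ and $t$ are adjacent in the diagram of $U$, and again their colors differ. The new partition is therefore $(j+1)$-good.
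\end{proof}

Compute a $(K+2)$-good partition, and compute the diagram of every union of at most four classes. The \emph{depth} of a vertex or wall vertex is the number of sites ranked strictly before its defining sites. The endpoints of the Voronoi edges of $\kvd$ are the vertices of depth $K-1$ or $K-2$ and the wall vertices of depth $K-1$.

For each such endpoint, the defining sites and the sites ranked before them are the first sites at a nearby point without ties. There are at most $K+2$ of them, so they lie in distinct classes. The endpoint therefore appears in the diagram of the union of the classes of its defining sites.

Conversely, let $v$ be a vertex or wall vertex that appears in the diagram of the union $U$ of the classes of its defining sites. Another class contains a site ranked before the defining sites if and only if $v$ disappears when that class is added to $U$. By sorting the vertex lists of all the diagrams, we count these classes for every $v$. Since the partition is $K$-good, the count equals the depth of $v$ if the depth is less than $K$, and it is at least $K$ otherwise. This identifies all the endpoints.

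Each endpoint on $b(s,t)$ ends exactly one Voronoi edge on $b(s,t)$. We sort the endpoints along each bisector and pair them consecutively. We then trace the $O(Km)$ edges by (G3) and (G4) in $O(N+Km\log n)$ time. Since $m\log n=O(n+m\log m)$, we obtain the following.

\begin{theorem}\label{thm:const}
The geodesic order-$k$ Voronoi diagram of $m$ point sites in a simple $n$-gon can be constructed deterministically in $2^{O(\min\{k,m-k\})}(n+m\log m)$ time. In particular, $O(n+m\log m)$ time suffices if $k$ or $m-k$ is a constant.
\end{theorem}

\end{document}
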